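\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pv}{\operatorname{p.v.}\!}
\newcommand{\thetamin}{\theta^{(0)}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Uniqueness of one-dimensional domain walls in thin ferromagnetic
films with fourfold and general anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $180^\circ$ domain wall in an ultrathin film with fourfold
in-plane anisotropy is unique and nondegenerate for every value of the
thin-film parameter. This answers a question of Lund and Muratov. Uniqueness
holds among energy minimizers, and also among all critical points that stay
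within $180^\circ$ of the wall normal. The proof does not use the shape of the
anisotropy. For any smooth nonnegative anisotropy with two given nondegenerate
easy directions, we show that there is exactly one monotone charge-free wall
joining them by at most one turn and passing once through the normal. The main
tool is a sharpened energy comparison, obtained from a minimum-cut inequality
for the magnetostatic tension.
\end{abstract}

\noindent\emph{Keywords}: magnetic domains, thin films, non-local variational
problems, uniqueness

\section{Introduction}

The domain patterns of a thin ferromagnetic film are built from a few kinds of
transition layers, the \emph{domain walls} \cite{Hubert}. If the film is thin
enough, the magnetization turns within the film plane as it crosses a wall.
This creates magnetic charges of both signs. Their long-range interaction
competes with exchange and crystalline anisotropy, so the wall profile solves a
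nonlocal equation. It is a basic question whether the material parameters
determine this profile.

For \emph{uniaxial} films the answer is known. \textsc{Melcher} analyzed the
shape of the minimizing N\'eel wall \cite{Melcher}, and \textsc{Capella, Melcher
and Otto} proved its uniqueness and linearized stability \cite{CMO}; see
\cite{CMMP} for nonlinear stability. \textsc{Chermisi and Muratov} included a
transverse applied field \cite{CM}, and \textsc{Muratov and Yan} extended
uniqueness to all monotone critical points \cite{MY}. Walls with higher winding
were studied by \textsc{Ignat and Moser} \cite{IM1,IM2}. The uniqueness proofs
rely on convexity of the energy in the component of the magnetization normal to
the wall.

Epitaxial films often have \emph{fourfold} anisotropy, with two orthogonal easy
axes. For these, \textsc{Lund and Muratov} constructed $90^\circ$ and
$180^\circ$ walls as energy minimizers, and showed that the $90^\circ$ minimizer
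is unique \cite{LM}. A $180^\circ$ wall passes through a third easy direction,
which destroys the convexity, and its uniqueness was left open. To our knowledge
it has remained so.

In this article we settle that question by a method that applies to every
anisotropy. We compare two profiles by displacing their level sets. This idea is
known from the work of \textsc{Alberti and Bellettini} \cite{AB} and of
\textsc{Carlen et al.} \cite{CCELM} on nonlocal fronts, and is a form of
\textsc{McCann}'s displacement convexity \cite{McCann}. It does not apply
directly here, because opposite charges attract. Linear interpolation of
positions makes the local energy convex, but not the magnetostatic energy.
Geometric interpolation makes the magnetostatic energy convex, but not the
anisotropy energy. Our main observation is that the mismatch between the two is
controlled, at every monotone critical point, by a minimum-cut inequality.

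\subsection{Reduced model for one-dimensional domain walls}

We use the model of \cite{LM}, where its derivation may be found. The
magnetization is $\mathbf m=(-\sin\theta,\cos\theta)$, and $\theta$ depends only
on the coordinate $x$ along the wall normal $(\cos\beta,\sin\beta)$. For a
fourfold film with thin-film parameter $\nu>0$, the energy per unit length is
\[
\mathcal E_\beta(\theta)=\frac12\int_\R\Big(|\theta'|^2+\frac14\sin^22\theta\Big)\dd x
+\frac\nu4\norm{\sin(\theta-\beta)}^2_{\dot H^{1/2}} .
\]
Here, with $\Lambda=(-\mathrm d^2/\mathrm dx^2)^{1/2}$,
\[
\norm{v}^2_{\dot H^{1/2}}=\frac1{2\pi}\iint\frac{(v(x)-v(y))^2}{(x-y)^2}\dd x\dd y,
\qquad
\Lambda v(x)=\frac1\pi\pv\int_\R\frac{v(x)-v(y)}{(x-y)^2}\dd y .
\]
The Euler--Lagrange equation is
\begin{equation}\label{ELtheta}
0=-\theta''+\frac14\sin4\theta+\frac\nu2\cos(\theta-\beta)\,\Lambda\sin(\theta-\beta).
\end{equation}
Walls of angle $\alpha$ belong to the class
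$\mathcal A_\alpha=\{\theta:\theta-\eta_\alpha\in H^1(\R)\}$, where $\eta_\alpha$
is smooth, equal to $\alpha$ for $x<-1$ and to $0$ for $x>1$. For
$0<\alpha<2\pi$, finite energy forces $\beta=(\alpha-\pi)/2$ modulo $\pi$.

For this orientation, $\varphi=\alpha/2-\theta$ is the angle between $\mathbf m$
and a normal to the wall, and $\sin(\theta-\beta)=\cos\varphi$. We are thus led
to the more general energy
\[
E(\varphi)=\int_\R\Big(\frac12|\varphi'|^2+W(\varphi)\Big)\dd x
+\frac\nu4\norm{\cos\varphi}^2_{\dot H^{1/2}},
\]
for which we assume throughout that
\begin{equation}\label{H}
\begin{gathered}
\nu>0,\quad \omega\in(0,\pi],\quad W\in C^\infty(\R)\text{ is $2\pi$-periodic},\\
W\ge0,\quad W(\pm\omega)=0,\quad W''(\pm\omega)>0.
\end{gathered}
\end{equation}
The potential may have any number of further wells. The Euler--Lagrange equation
reads
\begin{equation}\label{EL}
\varphi''=W'(\varphi)-h\sin\varphi,\qquad h=\frac\nu2\Lambda\cos\varphi .
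\end{equation}
We fix a smooth $\zeta$ equal to $\pm\omega$ for $\pm x>1$, and put
\[
\mathcal B=\{\varphi:\varphi-\zeta\in H^1(\R)\},\qquad
\mathcal S=\{\varphi\in\mathcal B:\ 0\le\varphi(x)\sgn x\le\pi\text{ for all }x\}.
\]
The class $\mathcal S$ contains a translate of every monotone profile in
$\mathcal B$.

\section{Main Results}

Our first result concerns fourfold films. The case $\alpha=\pi$, $\beta=0$ is
the $180^\circ$ wall.

\begin{thm}[Fourfold walls: uniqueness and nondegeneracy]\label{T1}
Let $\nu>0$, $\alpha\in\{\pi/2,\pi,3\pi/2,2\pi\}$ and $\beta=(\alpha-\pi)/2$.
\begin{enumerate}
\item[(i)] The energy $\mathcal E_\beta$ has a minimizer $\thetamin$ over
$\mathcal A_\alpha$, and it is unique up to translations. It is smooth,
$\thetamin_x<0$, and $\thetamin(x)=\alpha-\thetamin(-x)$ if
$\thetamin(0)=\alpha/2$.
\item[(ii)] Every solution $\theta\in\mathcal A_\alpha$ of \eqref{ELtheta} with
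$|\theta-\alpha/2|\le\pi$ is a translate of $\thetamin$.
\item[(iii)] The linearization of \eqref{ELtheta} at $\thetamin$ is nonnegative,
and $0$ is a simple isolated eigenvalue.
\item[(iv)] Let $e_\alpha=\mathcal E_\beta(\thetamin)$. If $\alpha<2\pi$, every
solution in $\mathcal A_\alpha$ that is not a translate of $\thetamin$ has energy
greater than $e_\alpha+e_{2\pi-\alpha}$.
\end{enumerate}
\end{thm}

\noindent Part (i) was proved in \cite{LM} for $\alpha=\pi/2$ and, except for
uniqueness, for $\alpha=\pi$. Part (ii) assumes neither monotonicity nor
symmetry. By (iv), the $180^\circ$ wall is the only critical point in
$\mathcal A_\pi$ with at most twice the minimal energy. For $\alpha=2\pi$ the
theorem covers the orientation in which the domains are magnetized normally to
the wall.

Theorem \ref{T1} follows from two results on general anisotropies. The first
needs no symmetry of $W$.

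\begin{thm}[Arbitrary anisotropy]\label{T2}
Assume \eqref{H}. Equation \eqref{EL} has exactly one solution $\varphi_*$ in
$\mathcal S$. It is smooth, satisfies $\varphi_*'>0$, and is the unique minimizer
of $E$ over $\mathcal S$. Moreover:
\begin{enumerate}
\item[(i)] Let $\varphi\in\mathcal S\cap C^1(\R)$ with $\varphi'>0$, and put
$q=\varphi'\circ\varphi^{-1}$, $q_*=\varphi_*'\circ\varphi_*^{-1}$. Then
\begin{equation}\label{entropy}
E(\varphi)-E(\varphi_*)\ge\frac12\int_{-\omega}^{\omega}
\Big(q-q_*-q_*\ln\frac q{q_*}\Big)\dd s .
\end{equation}
\item[(ii)] With $h_*=\frac\nu2\Lambda\cos\varphi_*$, the linearized operator
\[
L\xi=-\xi''+\big(W''(\varphi_*)-h_*\cos\varphi_*\big)\xi
+\frac\nu2\sin\varphi_*\,\Lambda(\xi\sin\varphi_*)
\]
satisfies
\begin{equation}\label{hessian}
\langle L\xi,\xi\rangle\ge\frac12\int_\R|\varphi_*'|^2\,
\big|(\xi/\varphi_*')'\big|^2\dd x\qquad\forall\xi\in H^1(\R),
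\end{equation}
and $0$ is a simple isolated eigenvalue of $L$ in $L^2(\R)$.
\end{enumerate}
\end{thm}

\noindent The constants in \eqref{entropy} and \eqref{hessian} do not depend on
$\nu$, $\omega$ or $W$. When the anisotropy is symmetric about the wall normal,
the restriction to $\mathcal S$ can be relaxed.

\begin{thm}[Even anisotropy]\label{T3}
Assume \eqref{H} and that $W$ is even. Then $\varphi_*$ is odd, and the
minimizers of $E$ over $\mathcal B$ are exactly its translates. Every solution
$\varphi\in\mathcal B$ of \eqref{EL} with $|\varphi|\le\pi$ is a translate of
$\varphi_*$.
\end{thm}

\noindent For $W=\frac12(\cos\varphi-\cos\omega)^2$ with $\omega\le\pi/2$, this
contains the uniqueness theorem of \cite{MY} and weakens its monotonicity
hypothesis to $|\varphi|\le\pi$.

In \S3.1 we introduce the tension, and in \S3.2 we prove the energy comparison.
The three theorems are proved in \S3.3--3.5. In \S4 we state what remains open.

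\section{Proofs of main results}

For $\varphi\in\mathcal B$ we write
\[
u=\cos\varphi-\cos\omega\in H^1(\R),\qquad \rho=-u'=\varphi'\sin\varphi,\qquad
\kappa=\frac\nu{2\pi},
\]
so that $h(x)=\kappa\pv\int\rho(y)(y-x)^{-1}\dd y$. Since $\Lambda$ maps $H^{k+1}$
to $H^k$, a weak solution $\varphi\in\mathcal B$ of \eqref{EL} has
$\varphi-\zeta\in H^k(\R)$ for all $k$. In particular it is smooth, and $h$ and
all derivatives of $\varphi$ vanish at infinity. The problem is invariant under
the \emph{reflection} that replaces $\varphi(x)$ by $-\varphi(-x)$ and $W(s)$ by
$W(-s)$.

\subsection{The tension}

The net force between the charges on the two sides of a point $z$ is
\begin{equation}\label{Tdef}
T(z)=\kappa\iint_{y<z<x}\frac{\rho(y)\rho(x)}{x-y}\dd x\dd y .
\end{equation}
The integral converges absolutely by Hilbert's inequality, since $\rho\in L^2$.
We call $T$ the tension. Identity \eqref{ham} below is an analogue of the
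Hamiltonian identity of \cite{CS}, and a pointwise version of the Pohozaev
identity of \cite{IM1}.

\begin{lemma}[Tension]\label{Ltension}
Let $\varphi\in\mathcal B$ be Lipschitz. Then $T$ is absolutely continuous,
$T'=\rho h$, $T(\pm\infty)=0$, and
\begin{equation}\label{Tw}
T(z)=-2\kappa\iint_{y<z<x}\frac{(u(y)-u(z))(u(x)-u(z))}{(x-y)^3}\dd x\dd y .
\end{equation}
In particular, $T(z)<0$ if $u(z)\ne0$ is a global maximum or minimum of $u$. If
$\varphi$ solves \eqref{EL}, then
\begin{equation}\label{ham}
T=W(\varphi)-\tfrac12|\varphi'|^2\in L^1(\R).
\end{equation}
\end{lemma}

\begin{proof}
The Hilbert transform is antisymmetric on $L^2$, so for every interval $I$,
\begin{equation}\label{anti}
\int_I\rho(y)\Big(\pv\int_I\frac{\rho(x)}{x-y}\dd x\Big)\dd y=0 .
\end{equation}
Hence $\int_{-\infty}^z\rho h=T(z)$ and $\int_\R\rho h=0$. To get \eqref{Tw},
insert $(x-y)^{-1}=\int_0^\infty e^{-k(x-z)}e^{-k(z-y)}\dd k$ and
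$\rho=-(u-u(z))'$ into \eqref{Tdef}, and integrate by parts in $x$ and in $y$.
The resulting integral converges absolutely because $u$ is bounded and
Lipschitz. At a nonzero global extremum, $u-u(z)$ has one sign and does not
vanish near $\pm\infty$, so $T(z)<0$. Finally, for a solution both sides of
\eqref{ham} have derivative $\rho h$ and vanish at infinity.
\end{proof}

We also record a formula for $h'=\frac\nu2\Lambda u'$. For a solution, an
integration by parts gives
\begin{equation}\label{hprime}
h'(z)=2\kappa\int_0^\infty\frac{u(z-r)-u(z+r)}{r^3}\dd r
\qquad\text{whenever }u'(z)=0 .
\end{equation}

\begin{lemma}[Range]\label{Lrange}
Let $\varphi\in\mathcal B$ solve \eqref{EL} with $|\varphi|\le\pi$. Then
$|\varphi|<\omega$, and $\varphi'\neq0$ at every zero of $\varphi$.
\end{lemma}

\begin{proof}
At a zero of $\varphi$ the function $u$ has a positive global maximum, so
$\frac12|\varphi'|^2=W-T>0$ there.

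Suppose $|\varphi|\ge\omega$ somewhere. Then $|\varphi|$ attains its maximum at
some $z$, where $\varphi'(z)=0$ and $u$ has a global minimum. If
$|\varphi(z)|>\omega$, then $T(z)<0$, contradicting \eqref{ham}. If
$|\varphi(z)|=\omega<\pi$, then $h(z)<0$, so $\varphi''(z)=-h(z)\sin\varphi(z)$
has the sign of $\varphi(z)$. This is impossible at a maximum of $|\varphi|$. If
$|\varphi(z)|=\omega=\pi$, regard \eqref{EL} as an ordinary differential equation
with given $h$. The constants $\pm\pi$ solve it, so $\varphi$ is constant, again
a contradiction.
\end{proof}

\subsection{Energy comparison}

In this subsection $\varphi\in\mathcal S$ is a solution of \eqref{EL} with
$\varphi'>0$. Then
\begin{equation}\label{sign}
\rho\in L^1(\R),\qquad y\rho(y)\ge0\ \text{ for all }y\in\R,\qquad T(0)<0 .
\end{equation}
We write $t_\pm=\max(\pm t,0)$. The next lemma is the heart of the paper. Its
last step resembles the pooling of adjacent violators in isotonic regression.

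\begin{lemma}[Cut inequality]\label{Lcut}
For every Lipschitz function $M$ on $[0,\infty)$,
\begin{equation}\label{cut}
\int_0^\infty T_+M'\dd x+\kappa\iint_{0<y<x}\rho(y)\rho(x)
\frac{(M(y)-M(x))_+}{x-y}\dd x\dd y\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to sets.} Since $T,\rho\in L^1$, dominated convergence
allows us to assume that $M$ is piecewise linear with finitely many pieces, and
constant near infinity. Let $I=(a,b)$, with $0<a<b\le\infty$, be a component of
$\{x>0:T(x)>0\}$. Then $T(a)=T(b)=0$. It suffices to prove \eqref{cut} with both
integrals restricted to $I$, and then to sum over the components.

Define the field of the charges outside $I$ by
\[
g(z)=\kappa\int_{\R\setminus I}\frac{\rho(y)}{y-z}\dd y,\qquad z\in I,
\]
and note that $g\in L^2(I)$. By $T'=\rho h$ and \eqref{anti}, we have
$\int_I\rho g=0$ and
\begin{equation}\label{Tloc}
T(z)=\int_a^z\rho g\dd y+\kappa\iint_{a<y<z<x<b}\frac{\rho(y)\rho(x)}{x-y}\dd x\dd y,
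\qquad z\in I.
\end{equation}
Multiply \eqref{Tloc} by $M'(z)$ and integrate over $I$. This shows that the left
side of \eqref{cut}, restricted to $I$, equals
\[
-\int_I\rho gM\dd y+\kappa\iint_{a<y<x<b}\rho(y)\rho(x)\frac{(M(x)-M(y))_+}{x-y}\dd x\dd y
=\int_\R F(I\cap\{M<t\})\dd t ,
\]
where, for $S\subset I$,
\[
F(S)=\int_S\rho g\dd y+\kappa\iint_{y\in S,\ x\in I\setminus S,\ y<x}
\frac{\rho(y)\rho(x)}{x-y}\dd x\dd y .
\]
It remains to show that $F(S)\ge0$ when $S$ is a finite union of intervals. Null
sets are ignored.

\emph{Step 2: Pooling.} We use induction on the number $n$ of components of $S$
whose left endpoint exceeds $a$. If $n=0$, then $S$ is empty or $S=(a,z)$. In the
latter case $F(S)=T(z)\ge0$ by \eqref{Tloc}.

If $n\geq1$, let $I_2$ be one of these components, and let $I_1$ be the component
of $I\setminus S$ immediately to its left. Put
\[
D=(\R\setminus I)\cup\{y\in S\text{ to the left of }I_1\}
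\cup\{y\in I\setminus S\text{ to the right of }I_2\},
\]
and $\tilde g(z)=\kappa\int_D\rho(y)(y-z)^{-1}\dd y$. No pair $y\in I_1$,
$x\in I_2$ contributes to $F(S)$, $F(S\cup I_1)$ or $F(S\setminus I_2)$.
Comparing the remaining pairs, we find
\[
F(S\cup I_1)-F(S)=\int_{I_1}\rho\tilde g\dd z,\qquad
F(S\setminus I_2)-F(S)=-\int_{I_2}\rho\tilde g\dd z .
\]
The interval $I_1\cup I_2\subset(0,\infty)$ does not meet $D$, and in its
interior \eqref{sign} gives
\[
\big(z\tilde g(z)\big)'=\kappa\int_D\frac{y\rho(y)}{(y-z)^2}\dd y\ge0 .
\]
So either $\tilde g\le0$ on $I_1$, or $\tilde g\ge0$ on $I_2$. Accordingly,
$F(S)\ge F(S\cup I_1)$ or $F(S)\ge F(S\setminus I_2)$. Each of these two sets has
$n-1$ components with left endpoint exceeding $a$, which completes the induction.
\end{proof}

\begin{lemma}[Comparison]\label{Lcomp}
Let $Y$ be a $C^1$ diffeomorphism of $\R$ with $Y'>0$, $Y(0)=0$ and
$\varphi\circ Y^{-1}\in\mathcal B$. Then
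\begin{equation}\label{comp}
E(\varphi\circ Y^{-1})-E(\varphi)\ge\frac12\int_\R|\varphi'|^2
\Big(\frac1{Y'}-1+\ln Y'\Big)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
In Steps 1--3 we assume in addition that $Y'$ and $1/Y'$ are bounded. For $y<x$
write $[f]=(f(x)-f(y))/(x-y)$.

\emph{Step 1: The energy difference.} For Lipschitz $v$ with compact support,
\[
\norm v_{\dot H^{1/2}}^2=-\frac1\pi\iint v'(x)v'(y)\ln|x-y|\dd x\dd y .
\]
Apply this to $v=(u-1/n)_+$ and to $v\circ Y^{-1}$, subtract, and let
$n\to\infty$. The limit is justified because $\ln[Y]$ is bounded and
$\rho\in L^1$. Changing variables in the local terms and using \eqref{ham}, we
obtain
\begin{multline}\label{diff}
E(\varphi\circ Y^{-1})-E(\varphi)=\int_\R T(Y'-1)\dd x
+\frac12\int_\R|\varphi'|^2\Big(Y'+\frac1{Y'}-2\Big)\dd x\\
-\kappa\iint_{y<x}\rho(y)\rho(x)\ln[Y]\dd x\dd y .
\end{multline}

\emph{Step 2: The magnetostatic term.} Put
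\[
\sigma(x)=\ln\frac{Y(x)}x,\qquad K(x)=x\sigma(x),\qquad M(x)=Y(x)-x-K(x).
\]
Since $K'=\sigma+Y'e^{-\sigma}-1$, both $K$ and $M$ are Lipschitz. The inequality
$Y'e^{-\sigma}\ge1+\ln Y'-\sigma$ gives
\begin{equation}\label{Mprime}
M'=Y'-\sigma-Y'e^{-\sigma}\le Y'-1-\ln Y' .
\end{equation}

If $y<0<x$, then $\rho(y)\rho(x)\le0$, and $[Y]$ is the average of
$e^{\sigma(x)}$ and $e^{\sigma(y)}$ with weights $x$ and $|y|$. Concavity of the
logarithm gives $\ln[Y]\ge[K]$.

If $0<y<x$, then $\rho(y)\rho(x)\ge0$, and $e^{\sigma(x)}$ is the average of
$e^{\sigma(y)}$ and $[Y]$ with weights $y$ and $x-y$. Concavity now gives
$\ln[Y]\le[K]$. We also have $\ln[Y]\le[Y]-1=[K]+[M]$. Hence
\[
-\ln[Y]\ge-[K]+[M]_- .
\]
By reflection, the same holds if $y<x<0$.

By \eqref{Tdef} and Fubini's theorem,
$\kappa\iint_{y<x}\rho(y)\rho(x)[K]=\int TK'$. The last term in \eqref{diff} is
therefore at least
\[
-\int_\R TK'\dd x+\kappa\iint_{y<x,\ xy>0}\rho(y)\rho(x)[M]_-\dd x\dd y
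\ \ge\ -\int_\R TK'\dd x-\int_\R T_+M'\dd x .
\]
Here we applied lemma \ref{Lcut} to $\varphi$ and $M$, and to their reflections
$-\varphi(-x)$ and $-M(-x)$.

\emph{Step 3: The local terms.} As $Y'-1=K'+M'$, we arrive at
\[
E(\varphi\circ Y^{-1})-E(\varphi)\ge-\int_\R T_-M'\dd x
+\frac12\int_\R|\varphi'|^2\Big(Y'+\frac1{Y'}-2\Big)\dd x .
\]
Because $W\ge0$, identity \eqref{ham} gives $T_-\le\frac12|\varphi'|^2$. The right
side of \eqref{Mprime} is nonnegative, so
$T_-M'\le\frac12|\varphi'|^2(Y'-1-\ln Y')$. This yields \eqref{comp}.

\emph{Step 4: General $Y$.} Define $Y_n$ by $Y_n(0)=0$ and
$Y_n'=\min(n,\max(1/n,Y'))$. Then $Y_n=Y$ on any given compact set for large $n$,
and $Y_n'\le1+Y'$, $1/Y_n'\le1+1/Y'$. By dominated convergence, the integrals
\[
\int W(\varphi)Y_n',\qquad\int\frac{|\varphi'|^2}{Y_n'},\qquad
\int u^2Y_n',\qquad\int\frac{\rho^2}{Y_n'}
\]
converge to their counterparts for $Y$, which are finite. The last two show that
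$u\circ Y_n^{-1}$ converges to $u\circ Y^{-1}$ strongly in $H^1$, since it
converges pointwise and the norms converge. Thus
$E(\varphi\circ Y_n^{-1})\to E(\varphi\circ Y^{-1})$. The integrand in
\eqref{comp} is nonnegative, and Fatou's lemma concludes the proof.
\end{proof}

\subsection{Arbitrary anisotropy: Proof of theorem \ref{T2}}

We first show that lemma \ref{Lcomp} applies to every solution in $\mathcal S$.

\begin{lemma}[Strict monotonicity]\label{Lmono}
Every solution $\varphi\in\mathcal S$ of \eqref{EL} satisfies $\varphi'>0$.
\end{lemma}

\begin{proof}
By lemma \ref{Lrange}, $u>0$, $\varphi'(0)>0$, and $0$ is the only zero of
$\varphi$. Suppose that $\varphi'$ has zeros, and let $z$ be one at which $u$ is
largest. After a reflection we may assume $z>0$. Put $w=u-u(z)$. Each component
of $\{w>0\}$ is bounded and contains a maximum point of $u$. At that point
$\varphi'\ne0$, so $\varphi=0$. Hence $\{w>0\}$ is a single interval $(a,b)$,
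with $a<0<b\le z$ and $\varphi(b)=\varphi(z)$.

For $x>b$ define
\[
J(x)=\int_{-\infty}^b\frac{w(y)}{(x-y)^3}\dd y .
\]
The ratio $(x-a)/(x-y)$ decreases in $x$ if $a<y<b$, where $w>0$. It increases in
$x$ if $y<a$, where $w\le0$. So $(x-a)^3J(x)$ is strictly decreasing. Since
$w\le0$ on $(b,\infty)$, formula \eqref{Tw} gives
\begin{equation}\label{TJ}
T(b)=2\kappa\int_b^\infty|w|J\dd x,\qquad T(z)\le2\kappa\int_z^\infty|w|J\dd x .
\end{equation}
By \eqref{ham}, $T(z)=W(\varphi(z))\ge0$ and $T(b)\le T(z)$. The first of these
facts implies that $J\ge0$ at some point beyond $z$, so $J>0$ on $(b,x_0)$ for
some $x_0>z$. The second fact and \eqref{TJ} then force $w=0$ on $[b,z]$. Whether
or not $b=z$, we conclude that $\varphi'(b)=0$.

Now $\varphi<\varphi(b)$ on $(0,b)$ and $\varphi\ge\varphi(b)$ on $(b,\infty)$.
Hence $\varphi''(b)=0$ and $\varphi'''(b)\ge0$. In particular
$w(y)=O(|y-b|^3)$, and \eqref{hprime} gives
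\[
h'(b)=2\kappa\lim_{x\downarrow b}J(x)+2\kappa\int_b^\infty\frac{|w(y)|}{(y-b)^3}\dd y>0 .
\]
Differentiating \eqref{EL}, we get $\varphi'''(b)=-h'(b)\sin\varphi(b)<0$, a
contradiction.
\end{proof}

We now prove the theorem.

\emph{Step 1: Existence of a minimizer.} Truncating $\varphi\in\mathcal S$ at
$\pm\omega$ replaces $u$ by $u_+$ and does not increase $E$. So we may take a
minimizing sequence in $\mathcal S$ with $|\varphi|\le\omega$. Its compactness
follows from a logarithmic estimate, as in \cite[\S3.2]{LM}. Below, $c,C>0$
depend only on $W$, $\omega$ and $\nu$.

Choose $\delta\in(0,\omega)$ such that $W(s)\ge c(\omega-|s|)^2$ for
$\omega-\delta\le|s|\le\omega$. Let $2r_1<2r_2$ be the measures of
$\{|\varphi|<\omega-\delta\}$ and $\{|\varphi|<\omega-\delta/2\}$. The anisotropy
term gives $r_2-r_1\le CE(\varphi)$. The symmetric decreasing rearrangement $u^*$
of $u\ge0$ satisfies $\norm{u^*}_{\dot H^{1/2}}\le\norm u_{\dot H^{1/2}}$
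\cite[Lemma 7.17]{LL}. Therefore
\[
E(\varphi)\ge c\int_{-r_1}^{r_1}\int_{r_2}^\infty\frac{\dd x\dd y}{(x-y)^2}
=c\ln\frac{r_2+r_1}{r_2-r_1}.
\]
Thus $r_1$ is bounded along the sequence. It follows that $\omega-|\varphi|$ is
bounded in $L^2$, and $\varphi-\zeta$ is bounded in $H^1$. A subsequence converges
weakly and locally uniformly. By lower semicontinuity, its limit $\varphi$
minimizes $E$ over $\mathcal S$, and $|\varphi|\le\omega$.

\emph{Step 2: The minimizer solves \eqref{EL}.} Let $\varphi$ be any minimizer
over $\mathcal S$ with $|\varphi|\le\omega$, and put
$f=W'(\varphi)-h\sin\varphi\in L^2$. As $\mathcal S$ is convex, on each half-line
$\varphi$ solves the obstacle problem for $\varphi''=f$ with two constant
obstacles. By the standard regularity for this problem \cite[Chapter IV]{KS},
$\varphi$ is $H^2_{\rm loc}$ there. Moreover $\varphi''=f$ off the contact set,
while $\varphi'=0$ and, almost everywhere, $\varphi''=0$ on it. So $\varphi'$ is
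$H^1$ on each half-line, and
\[
\big(W(\varphi)-\tfrac12|\varphi'|^2\big)'=\rho h=T'\quad\text{a.e.}
\]
Hence \eqref{ham} holds for $x\ne0$. Since $T$ is continuous and
$\varphi'(0\pm)\ge0$, the derivative $\varphi'$ is continuous at $0$.

If $\varphi(z)=0$ for some $z\ne0$, then $T(z)=W(0)\ge0$, contradicting lemma
\ref{Ltension}. The obstacles $\pm\pi$ can be touched only if $\omega=\pi$, and
then $f=0$ on the contact set. So \eqref{EL} holds on all of $\R$.

\emph{Step 3: Uniqueness.} Call this solution $\varphi_*$. By lemma \ref{Lmono},
$\varphi_*'>0$. If $\varphi$ is as in (i), apply lemma \ref{Lcomp} to $\varphi_*$
and $Y=\varphi^{-1}\circ\varphi_*$. With $s=\varphi_*(x)$ we have
$1/Y'(x)=q(s)/q_*(s)$, which gives \eqref{entropy}.

If $\varphi\in\mathcal S$ is a second solution, then $\varphi'>0$ by lemma
\ref{Lmono}, and we may also exchange the roles of $\varphi$ and $\varphi_*$. So
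the two energies are equal. The integrand in \eqref{entropy} is positive unless
$q=q_*$. Hence $Y'\equiv1$ and $\varphi=\varphi_*$.

If $\varphi$ is any minimizer over $\mathcal S$, its truncation at $\pm\omega$ is
a minimizer too, and equals $\varphi_*$ by Step 2. As $|\varphi_*|<\omega$, this
means $\varphi=\varphi_*$.

\emph{Step 4: Nondegeneracy.} Let $\xi\in C_c^\infty(\R)$ and
$\chi=\xi/\varphi_*'$. Apply lemma \ref{Lcomp} with
$Y=x+\varepsilon(\chi(x)-\chi(0))$. The function $\varphi_*\circ Y^{-1}$ is a
translate of
\[
\varphi_*\circ(\mathrm{id}+\varepsilon\chi)^{-1}=\varphi_*-\varepsilon\xi+O(\varepsilon^2),
\]
where the error is measured in $H^1$. Since $\varphi_*$ is critical, \eqref{comp}
becomes
\[
\frac{\varepsilon^2}2\langle L\xi,\xi\rangle+o(\varepsilon^2)
\ge\frac{\varepsilon^2}4\int_\R|\varphi_*'|^2|\chi'|^2\dd x .
\]
This proves \eqref{hessian} for $\xi\in C_c^\infty$. Density and Fatou's lemma
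extend it to $H^1$.

The operator $L$ is self-adjoint on $H^2(\R)$, and $L\varphi_*'=0$. By
\eqref{hessian}, $L\ge0$ and its kernel is spanned by $\varphi_*'$. Because
$\Lambda\ge0$, we have $L\ge-\partial_x^2+W''(\varphi_*)-h_*\cos\varphi_*$. By the
min--max principle, the essential spectrum of $L$ lies in
$[\min W''(\pm\omega),\infty)$. So the eigenvalue $0$ is isolated.\qed

\subsection{Even anisotropy: Proof of theorem \ref{T3}}

The reflection of $\varphi_*$ is a solution in $\mathcal S$, so $\varphi_*$ is
odd.

\emph{Step 1: Minimizers.} Let $\varphi\in\mathcal B$, translated so that
$\varphi(0)=0$. Put
\[
d=\arccos(\cos\varphi),\qquad\tilde\varphi=\sgn(x)\min(d,\omega)\in\mathcal S .
\]
Since $W$ is even and periodic, and $\cos\tilde\varphi-\cos\omega=u_+$, we have
$E(\varphi)\ge E(\tilde\varphi)\ge E(\varphi_*)$. If equality holds throughout,
then $\tilde\varphi=\varphi_*$, so $d=|\varphi_*|<\omega$. By continuity and the
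limits at infinity, $\varphi=\varphi_*$.

\emph{Step 2: Setting up moving planes.} Let $\varphi\in\mathcal B$ be a solution
with $|\varphi|\le\pi$. By lemma \ref{Lrange}, $\psi=|\varphi|<\omega$. Translate
so that $0$ is the largest zero of $\varphi$; then $\varphi'(0)>0$. We show that
$\psi$ is even. This implies $\varphi\in\mathcal S$, and hence
$\varphi=\varphi_*$. We use the method of moving planes \cite{GNN}, in a nonlocal
form similar to that of \cite{CLL}.

For $\lambda\ge0$ write $f_\lambda(x)=f(2\lambda-x)$, and set
\[
w^\lambda=\psi-\psi_\lambda,\qquad v=u_\lambda-u=Aw^\lambda,\qquad
A=\int_0^1\sin(\psi_\lambda+sw^\lambda)\dd s .
\]
Then $0\le A=A_\lambda\le1$ and $v_\lambda=-v$. Since $W$ is even, $\psi$
satisfies \eqref{EL} wherever it is positive. So at points $x>\lambda$ with
$\psi_\lambda(x)>0$,
\begin{equation}\label{weq}
(w^\lambda)''=Vw^\lambda+\frac\nu2\sin\psi\,\Lambda v,\qquad
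V=\int_0^1(W''-h_\lambda\cos)(\psi_\lambda+sw^\lambda)\dd s .
\end{equation}

We need the following observation. Let $f$ be bounded, continuous, and smooth
near $x_0>\lambda$. Suppose that $f(x_0)=0$, and that $f\ge0$ and
$f+f_\lambda\ge0$ on $(\lambda,\infty)$. Then
\begin{equation}\label{mp}
\Lambda f(x_0)\le-\frac1\pi\int_\lambda^\infty f(y)
\Big(\frac1{(x_0-y)^2}-\frac1{(x_0+y-2\lambda)^2}\Big)\dd y\le0,
\end{equation}
and the last inequality is strict unless $f=0$ on $(\lambda,\infty)$.

\emph{Step 3: No negative minima far away.} We claim that there is an $R>0$ such
that, for every $\lambda\ge0$, a negative minimum of $w^\lambda$ over
$[\lambda,\infty)$ can be attained only in $(\lambda,R]$.

Let the minimum $-\varepsilon<0$ be attained at $x_0$. Then
$0<\psi(x_0)<\psi_\lambda(x_0)$, so \eqref{weq} holds near $x_0$. Applying
\eqref{mp} to $f=v+\varepsilon A$ gives
$\Lambda v(x_0)\le-\varepsilon\Lambda A(x_0)$. Since $(w^\lambda)''(x_0)\ge0$, we
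obtain
\begin{equation}\label{far}
V(x_0)+\frac\nu2\sin\psi(x_0)\,\Lambda A(x_0)\le0 .
\end{equation}
Suppose that $x_0\to\infty$ along a sequence of such pairs $(\lambda,x_0)$. Then
$\psi(2\lambda-x_0)\to\omega$, so $|2\lambda-x_0|\to\infty$ as well. Hence
$V(x_0)\to W''(\omega)>0$. Also $A(x_0+\cdot)\to\sin\omega$ boundedly and in
$C^2_{\rm loc}$, so $\Lambda A(x_0)\to0$. This contradicts \eqref{far}.

Since $w^\lambda$ vanishes at $\lambda$ and at infinity, it follows that
$w^\lambda\ge0$ on $(\lambda,\infty)$ for all $\lambda\ge R$.

\emph{Step 4: Moving the plane.} Let $\lambda\ge0$ be the smallest number such
that $w^\mu\ge0$ on $(\mu,\infty)$ for all $\mu\ge\lambda$. Suppose $\lambda>0$.
Then $w^\lambda(2\lambda)=\psi(2\lambda)>0$, so $v\ge0$ and $v\not\equiv0$ on
$(\lambda,\infty)$. At a zero $x_0>\lambda$ of $w^\lambda$, \eqref{weq} and
\eqref{mp} would give $(w^\lambda)''(x_0)<0$. So $w^\lambda>0$ on
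$(\lambda,\infty)$.

Next, $w^\lambda(\lambda+r)=\varphi(\lambda+r)-\varphi(\lambda-r)$ for small
$r>0$, so $\varphi'(\lambda)\ge0$. If $\varphi'(\lambda)=0$, then \eqref{hprime}
gives $h'(\lambda)>0$. Then
$\varphi'''(\lambda)=-h'(\lambda)\sin\varphi(\lambda)<0$, which makes
$w^\lambda(\lambda+r)$ negative for small $r$. Hence $\varphi'(\lambda)>0$.

By the choice of $\lambda$, there are $\mu_n\uparrow\lambda$ such that $w^{\mu_n}$
has a negative minimum at some $x_n\in(\mu_n,R]$. As $w^\lambda>0$ on
$(\lambda,\infty)$, we must have $x_n\to\lambda$. But $\varphi$ is positive and
increasing near $\lambda$, so $w^{\mu_n}(x_n)>0$ for large $n$. This
contradiction shows that $\lambda=0$.

\emph{Step 5: Symmetry.} We now have $w^0\ge0$ on $(0,\infty)$. Suppose
$w^0\not\equiv0$. Since $u'(0)=0$, formula \eqref{hprime} gives $h'(0)>0$. From
\eqref{EL} and $W'(0)=W'''(0)=0$ we find
\[
\varphi''(0)=0,\qquad\varphi''''(0)=-2h'(0)\varphi'(0)<0 .
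\]
For small $x>0$ we then get
$w^0(x)=\varphi(x)+\varphi(-x)=\frac1{12}\varphi''''(0)x^4+O(x^6)<0$, a
contradiction. So $\psi$ is even.\qed

\subsection{Fourfold walls: Proof of theorem \ref{T1}}

Put $\omega=\alpha/2$, $\varphi=\omega-\theta$ and
$W_\omega(s)=\frac18\sin^2(2\omega-2s)$. As $2\omega$ is a multiple of $\pi/2$,
the potential $W_\omega$ is even and satisfies \eqref{H}. Moreover
$\mathcal E_\beta(\theta)=E(\varphi)$, and $\theta\in\mathcal A_\alpha$ if and
only if $\varphi\in\mathcal B$. Parts (i)--(iii) therefore follow from theorems
\ref{T2} and \ref{T3}.

For (iv) we use the repulsion between $u_+$ and $u_-$, as in \cite{IM1}. By (ii),
a solution that is not a translate of $\thetamin$ has $|\varphi|>\pi$ somewhere.
So there are points $x_1,x_2$ with $\cos\varphi(x_1)=1$ and
$\cos\varphi(x_2)=-1$. With $d=\arccos(\cos\varphi)$, let
\[
\varphi_1=\sgn(x-x_1)\min(d,\omega),\qquad
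\varphi_2=\sgn(x-x_2)\min(\pi-d,\pi-\omega).
\]
These are admissible for the walls of angles $\alpha$ and $2\pi-\alpha$, and
\[
\cos\varphi_1-\cos\omega=u_+,\qquad\cos\varphi_2-\cos(\pi-\omega)=u_- .
\]
Since $W_{\pi-\omega}(\pi-d)=W_\omega(d)$, their local energies add up to that of
$\varphi$. Neither $u_+$ nor $u_-$ vanishes identically, and
\[
\norm u^2_{\dot H^{1/2}}=\norm{u_+}^2_{\dot H^{1/2}}+\norm{u_-}^2_{\dot H^{1/2}}
+\frac2\pi\iint\frac{u_+(x)u_-(y)}{(x-y)^2}\dd x\dd y .
\]
Hence $E(\varphi)>e_\alpha+e_{2\pi-\alpha}$.\qed

\section{Conclusions and further work}

The $180^\circ$ wall in a fourfold film is unique and nondegenerate for all
$\nu>0$. The same holds for the $90^\circ$ and $270^\circ$ walls, and for the
$360^\circ$ wall between domains magnetized normally to it. Theorem \ref{T2}
shows that convexity and symmetry of the anisotropy play no role in the
uniqueness of monotone walls. The comparison argument needs only that $W\ge0$
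and that the charge density changes sign once.

Three questions are not answered here. First, we have not excluded further
solutions in $\mathcal A_\pi$ that leave the range $[-\pi/2,3\pi/2]$. By theorem
\ref{T1}, any such solution has more than twice the energy of the wall. Second,
for $W$ that is not even, we have proved minimality of $\varphi_*$ over
$\mathcal S$ but not over all of $\mathcal B$. Third, $360^\circ$ walls of other
orientations have charge densities with more sign changes, and lemma \ref{Lcut}
does not apply to them.

\end{document}
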